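\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\newtheorem{exms}[theorem]{Examples}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\normalfont(\theenumi)}}
\newcommand{\ct}[1]{\mathscr{#1}}
\newcommand{\dfn}[1]{\textsl{#1}}
\newcommand{\start}[1]{\bigskip\noindent{\bfseries\itshape #1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\EqF}{\mathsf{EqF}}
\newcommand{\QF}{\mathsf{QF}}
\newcommand{\ED}{\mathsf{ED}}
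\newcommand{\EqD}{\mathsf{EqD}}
\newcommand{\QD}{\mathsf{QD}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\Q}[1]{\overline{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Quotient completion without proof irrelevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the universal property of the elementary quotient completion of Maietti and Rosolini from doctrines to all elementary fibrations, whose fibres may be categories or $\infty$-categories. Each of them maps, fully faithfully on the fibres, to a free fibration with comprehensions, extensional equality and effective descent quotients of groupoids. The construction can also turn any given set of arrows into quotients, and this yields an idempotent completion of doctrines. The fibres are left unchanged if they have finite limits and these are kept as part of the structure. For fibrations with comprehensions we find the exact condition for unchanged fibres, and we show that it can fail.
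\end{abstract}

\maketitle

\section{Introduction}

To form a quotient is to decide that some relation shall count as equality. When a theory is presented as an indexed category, that decision can be taken for all equivalence relations at once, and the result has a universal property. The present paper does this for every theory with conjunction and equality in the sense of Lawvere \cite{Law}, with no restriction on the proofs that a proposition may have.

The remainder of the Introduction reviews what was known and what we add. We then fix the fibrations to be studied, give the two free constructions from which the completion is assembled, and determine its fibres. The examples come last.

\paragraph*{Keeping the proofs in a quotient completion}
Maietti and Rosolini \cite{MR} introduced the elementary quotient completion to describe the setoid models of intensional type theories, including those which are not exact categories. Their main theorem \cite[Theorem~5.8]{MR} makes it a left biadjoint to the forgetful 2-functor $\QD\to\EqD$. Here $\EqD$ consists of the elementary doctrines with full comprehensions and comprehensive equalizers, and $\QD$ of those which also have stable effective quotients of effective descent. The theorem is restricted in three ways. The doctrine must already have comprehensions and extensional equality. The quotients which it may have are not preserved. And its fibres must be posets.

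For doctrines, the first restriction is well understood. Comprehensions and extensional equality can be added freely \cite{MRe}, and Cioffo \cite{Cio} allows weak comprehensions and weak products, in the manner of \cite{CV}. Trotta \cite{Tro} proves that completions of this kind are 2-monadic. Dagnino and Pasquali \cite{DP} do so for relational doctrines, and they leave a proof-relevant version of their theory as an open problem. As to the second restriction, the constructions in \cite{MRu,Shu} can preserve given covers. But they produce exact categories, so they force the unique choice which the elementary completion was designed to avoid.

Less is known about the third. Helfer \cite{Hel} shows that the proofs of equality in a fibration make its base a 2-category. Emmenegger, Pasquali and Rosolini \cite{EPR} characterize elementary fibrations, and they have announced a 2-monad whose pseudo-algebras compute quotients of groupoids \cite{Emm}. Stefanich \cite{Ste} constructs the exact completion of a regular $\infty$-category. Maruyama \cite{Mar} applies it to complete type-valued doctrines, assuming a base with finite limits, regular fibres and well-behaved dependent sums along all arrows.

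In this paper we lift the three restrictions together. Theorem~\ref{main} extends the theorem of Maietti and Rosolini to arbitrary fibres and to an arbitrary set of arrows which are to become quotients. That second extension applies to doctrines too, where it gives an idempotent completion which does not enlarge the fibres. Theorem~\ref{general} then drops all assumptions: \emph{every elementary fibration has a free completion with comprehensions, extensional equality and effective descent quotients of groupoids, and its fibres embed fully faithfully in those of the completion}. The key step is Theorem~\ref{plus}, which shows that Lawvere's equality can always be turned into a diagonal without identifying or adding any proofs between the given predicates.

One would like the fibres to stay exactly the same, as they do for doctrines. This is true for fibrations with finite limits in the fibres (Theorem~\ref{lexfib}). It is false in general, for any completion whatsoever (Example~\ref{counter}). In the presence of comprehensions, Theorem~\ref{same} gives a necessary and sufficient condition.

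Two of our methods are borrowed. We obtain a completion as a closure inside a category of sheaves, following Lack \cite{Lac}, Garner and Lack \cite{GL} and Stefanich \cite{Ste}; the use of covers to make it a reflection is Shulman's \cite{Shu}. The term models of Section~\ref{sec:plus} adapt the computation of mapping spaces by resolutions due to Dwyer and Kan \cite{DK}.

\section{Fibrations}

An equality with several proofs cannot be the diagonal of an ordinary category, so the base has to acquire homotopies. For that reason \emph{category} will mean $\infty$-category in the sense of \cite{HTT}, and \emph{topos} will mean $\infty$-topos. Limits, isomorphisms and uniqueness are understood accordingly. An \dfn{$(n,1)$-category} is a category with $(n-1)$-truncated mapping spaces. For $n=0,1,2$ these are, up to equivalence, the posets, the ordinary categories and the categories enriched in groupoids. The metatheory is classical. Categories are small, apart from toposes such as the topos $\Spc$ of spaces. \dfn{Lex} means having, or preserving, finite limits.

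\begin{definition}
A \dfn{primary fibration} $P$ is a cartesian fibration $p\colon\ct E\to\ct C$ such that $\ct C$ and the fibres $P(A)$ have finite products, and the reindexing functors $f^*\colon P(A)\to P(B)$, for $f\colon B\to A$, preserve them.
\end{definition}

We write $(A,\alpha)$ for the object of $\ct E$ given by $\alpha$ in $P(A)$, and $\top A$ for the terminal object of $P(A)$, seen in $\ct E$. By \cite[2.4.4.2]{HTT}, for $f\colon B\to A$,
\begin{equation}\label{hom}
\Map_{\ct E}((B,\beta),(A,\alpha))\times_{\Map_{\ct C}(B,A)}\{f\}\simeq\Map_{P(B)}(\beta,f^*\alpha).
\end{equation}
It follows that $\top\colon\ct C\to\ct E$ is a fully faithful right adjoint of $p$, and that $\ct E$ has finite products, with $(A,\alpha)\times(B,\beta)=(A\times B,\pr_1^*\alpha\times\pr_2^*\beta)$. It also follows that, if $f^*$ has a left adjoint $\exists_f$, the unit $(B,\beta)\to(A,\exists_f\beta)$ is cocartesian.

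\begin{definition}\label{elem}
A primary fibration is \dfn{elementary} if reindexing along each $e=B\times\Delta_A\colon B\times A\to B\times A\times A$ has a left adjoint $\exists_e$, and the following canonical arrows are isomorphisms.
\begin{description}
\item[Frobenius reciprocity] $\exists_e(\beta\times e^*\gamma)\to\exists_e\beta\times\gamma$.
\item[Beck-Chevalley condition] $\exists_{e'}(f\times A)^*\beta\to(f\times A\times A)^*\exists_e\beta$, where $f\colon B'\to B$ and $e'=B'\times\Delta_A$.
\end{description}
We put $\delta_A=\exists_{\Delta_A}\top$ and write $r_A\colon\top A\to(A\times A,\delta_A)$ for the unit.
\end{definition}

\begin{exms}\label{exel}
(a) When the base is ordinary and the fibres are posets, these are the elementary doctrines of \cite{MR}. When base and fibres are ordinary, they are the elementary fibrations of \cite{EPR}, see also \cite{Jac}.

(b) The codomain fibration $\cod_{\ct D}$ of a lex category $\ct D$ is elementary. Its left adjoints are given by composition, and $\delta_A$ is the diagonal.

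(c) On the ordinary category of finite groupoids, let $P(A)$ be the category of functors from $A$ to finite sets. Then $\delta_A$ is the hom functor of $A$. This is essentially an example in \cite{Law}.
\end{exms}

Let $X$ be another elementary fibration $\ct E'\to\ct D$. The category $\EF(P,X)$ is a full subcategory of $\Fun(\ct C,\ct D)\times_{\Fun(\ct E,\ct D)}\Fun(\ct E,\ct E')$.
\begin{description}
\item[The 1-arrows] $P\to X$, which are its objects, are the pairs $(F,b)$ such that $F$ preserves finite products, $b$ preserves cartesian arrows and finite products in the fibres, and each $b(r_A)$ is cocartesian.
\end{description}
For doctrines this is the hom-category of the 2-category $\ED$ of \cite{MR}.

\start{Let $P$ be an elementary fibration} until the end of the section. A \dfn{reflexivity arrow} of $\ct E$ is a finite composite of isomorphisms and of cocartesian arrows over arrows of the form $B\times\Delta_A$. A \dfn{projection} is an arrow isomorphic to a canonical one
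\[
(B\times A,\pr_2^*\alpha\times\gamma)\to(A,\alpha),\qquad\gamma\text{ in }P(B\times A).
\]
The product projections of $\ct E$ and the arrows $(A,\alpha)\to\top A$ are projections.

\begin{lemma}\label{proj}
Projections have pullbacks along all arrows, and these are projections. The pullback of a reflexivity arrow along a projection is a reflexivity arrow.
\end{lemma}

\begin{proof}
By (\ref{hom}), the pullback of the projection above along an arrow $(A',\alpha')\to(A,\alpha)$ over $f$ is $(B\times A',\pr_2^*\alpha'\times(B\times f)^*\gamma)$. So, for the second claim, it suffices to treat one cocartesian arrow over an arrow $e$ as in \ref{elem}. Its pullback lies over $B\times e$ and has as transpose the composite
\[
\exists_{B\times e}(\pr_2^*\alpha'\times(B\times e)^*\gamma)\to\exists_{B\times e}(\pr_2^*\alpha')\times\gamma\to\pr_2^*(\exists_e\alpha')\times\gamma
\]
of the two isomorphisms in \ref{elem}.
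\end{proof}

Let $\Fin$ be the category of non-empty finite sets. For $Y=(A,\alpha)$ and $I$ in $\Fin$, the diagonal $A\to A^I$ is a composite of arrows $B\times\Delta_A$. Hence there is a reflexivity arrow
\[
w_I\colon Y\to Y_I
\]
over it. By the definition of cocartesian arrow, the full subcategory of $\ct E^{\to}$ on the cocartesian arrows embeds fully faithfully in $\ct E\times_{\ct C}\ct C^{\to}$, by taking the domain and the image under $p$. So $(I,Y)\mapsto Y_I$ is a functor $\Fin\op\times\ct E\to\ct E$ and $w$ is natural. For a singleton $I$ one has $Y_I\cong Y$, and $r_A$ is $w_{\{0,1\}}$ at $\top A$.

A natural transformation is \dfn{cartesian} if its naturality squares are pullbacks.

\begin{lemma}\label{path}
In the situation above,
\begin{enumerate}
\item each functor $Y\mapsto Y_I$ preserves finite products;
\item for $Y=(A,\alpha)$, the transformation $Y_I\to(\top A)_I$ of functors of $I$ is cartesian;
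\item for $K$ in $\Fin$ there is an isomorphism $(Y_K)_I\cong Y_{K\times I}$, natural in $I$, under which $(w_K)_I\colon Y_I\to(Y_K)_I$ is induced by the projection $K\times I\to I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that two cocartesian arrows with the same domain over the same arrow are uniquely isomorphic.

(i) Both arrows in $Y\times Y'\to Y_I\times Y'\to Y_I\times Y'_I$ are reflexivity arrows by \ref{proj}, and the composite lies over the diagonal. The terminal object is preserved because its diagonals are invertible.

(ii) An element of $I$ gives a retraction $(\top A)_I\to\top A$ of $w_I$. The pullback $Z=(\top A)_I\times_{\top A}Y$ is a projection over $(\top A)_I$, and its pullback along $w_I$ is $Y$. By \ref{proj}, $Y\to Z$ is cocartesian over the diagonal, so $Y_I\cong Z$. Thus the naturality square at any function from a singleton is a pullback. The other squares follow by cancellation.

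(iii) The arrows $Y_I\to(Y_K)_I$ and $Y_I\to Y_{K\times I}$ define two functors $\Fin\op\times\Delta^1\to\ct E_{Y/}$. All their values are cocartesian arrows out of $Y$, and both lie over the functor given by $A^I\to A^{K\times I}$. So they are isomorphic.
\end{proof}

\section{Set-like fibrations and their quotients}

Full comprehension identifies a predicate with an arrow of the base, and extensional equality asks that $\delta_A$ correspond to the diagonal. We take the resulting description as a definition.

\begin{definition}
A \dfn{display class} in a lex category $\ct C$ is a class $\ct M$ of arrows which contains the isomorphisms and the diagonals, is stable under pullback, and is closed under binary products in each slice. The full subfibration $P=(\ct C,\ct M)$ of $\cod_{\ct C}$ on $\ct M$ is called \dfn{set-like}. For set-like $P$ and $X$, the category $\EqF(P,X)$ consists of the lex functors between the bases which preserve display arrows, with all natural transformations.
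\end{definition}

A set-like fibration is elementary, with the left adjoints of $\cod_{\ct C}$. Indeed $e=B\times\Delta_A$ is a display arrow with a retraction $\pi$, and $e\circ m$ is the product of $e$ and $\pi^*m$ in the slice. The objects of $\EqF(P,X)$ induce 1-arrows in $\EF(P,X)$.

A \dfn{groupoid} in a lex category is a simplicial object $R$ such that $R([n])\cong R(I)\times_{R_0}R(I')$ whenever $[n]$ is the union of two subsets $I$, $I'$ with one common element. The \dfn{kernel} $K(q)$ of $q\colon A\to B$ is the groupoid with $K(q)_n=A\times_B\dots\times_BA$, on $n+1$ factors.

\begin{definition}
Let $P$ be set-like. A \dfn{$P$-groupoid} is a groupoid $R$ in the base such that $R_1\to R_0\times R_0$ is a display arrow. Every kernel is a $P$-groupoid.

A \dfn{quotient} of $R$ is the arrow $q\colon R_0\to|R|$ into a colimit of $R$. It is \dfn{effective} if $R\to K(q)$ is invertible. A \dfn{quotient arrow} is a quotient of its own kernel. It is \dfn{stable} if all its pullbacks are quotient arrows.\footnote{This is the formulation of stability in \cite{MRe}, and we read \cite{MR} in the same way.}

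The category $\Des(R)$ of \dfn{descent data} is the full subcategory of the simplicial objects over $R$ on the cartesian transformations $R'\to R$ such that $R'_0\to R_0$ is a display arrow. An arrow $q\colon A\to B$ is \dfn{of descent} if the pullback functor $P(B)\to\Des(K(q))$ is fully faithful, and \dfn{of effective descent} if that functor is an equivalence.
\end{definition}

We say that a set-like $P$ is \dfn{in $\QF$} if every $P$-groupoid has a stable effective quotient of effective descent. The category $\QF(P,X)$ is the full subcategory of $\EqF(P,X)$ on the functors which preserve quotient arrows. Those functors preserve the colimits of all $P$-groupoids.

\begin{remark}\label{doct}
A doctrine in $\EqD$ has a lex base, and its comprehensions form a display class of monomorphisms from which it is recovered, by fullness. Conversely, if all display arrows are monic, then so are the diagonals, and the base is ordinary. A 1-arrow of $\EqD$ is determined by its lex functor, and the inequality required of a 2-arrow is automatic. So $\EqD$ is the part of $\EqF$ where the fibres are posets. There a $P$-groupoid is a $P$-equivalence relation and its colimit is a coequalizer. Hence $\QD$ is the corresponding part of $\QF$.
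\end{remark}

We shall use the following facts about toposes.

\smallskip\noindent(T1) In a topos every groupoid is the kernel of its quotient. The quotient arrows, called \dfn{effective epimorphisms}, are closed under pullback and composition. For any small diagram with colimit $Y$, pullback is an equivalence from the arrows into $Y$ to the cartesian transformations into the diagram, and its inverse takes colimits. An arrow is $k$-truncated if its pullback along an effective epimorphism is. See \cite[6.1.0.6, 6.1.3.9, \S6.2.3]{HTT}.

\smallskip\noindent(T2) Let $S$ be a set of arrows in a lex category $\ct C$, and let $S^*$ consist of their pullbacks. The sieves which contain a finite composite of arrows in $S^*$ form a topology. A presheaf $G$ is a sheaf if and only if $G(B)\cong\lim_nG(K(q)_n)$ for every $q\colon A\to B$ in $S^*$ \cite[Corollary~C.2]{Hoy}. Write $a\colon\ct C\to\Sh(\ct C,S)$ for the sheafified Yoneda embedding. It is lex and sends $S$ to effective epimorphisms. Any lex functor $F$ from $\ct C$ to a topos which sends $S$ to effective epimorphisms is isomorphic to $F_!\,a$ for a lex, colimit preserving $F_!$ \cite[6.2.3.20]{HTT}. Given an effective epimorphism $Z\to Y$ of sheaves and $aB\to Y$, there is a finite composite $B'\to B$ of arrows in $S^*$ such that $aB'\to Y$ lifts to $Z$; this follows from \cite[6.2.2.16]{HTT}.

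\begin{definition}
A \dfn{closed pair} in a topos $\ct Y$ is a full replete subcategory $\ct Q$ closed under finite limits, together with a display class $\ct N$ in $\ct Q$, such that
\begin{itemize}
\item[(Q1)] if $R$ is a groupoid in $\ct Q$ with $R_1\to R_0\times R_0$ in $\ct N$, its colimit in $\ct Y$ lies in $\ct Q$;
\item[(Q2)] if $q\colon A\to B$ is an effective epimorphism between objects of $\ct Q$, and $m$ is an arrow of $\ct Y$ into $B$ with $q^*m$ in $\ct N$, then $m$ is in $\ct N$.
\end{itemize}
\end{definition}

The whole of $\ct Y$ is a closed pair. So is any intersection of closed pairs, and so is the inverse image of a closed pair under a lex, colimit preserving functor between toposes.

\begin{lemma}\label{closed}
A small closed pair is in $\QF$, and its quotient arrows are those of its arrows which are effective epimorphisms. Conversely, if $X=(\ct D,\ct N)$ is in $\QF$ and $S$ is the set of its quotient arrows, then $a$ identifies $X$ with a closed pair in $\Sh(\ct D,S)$.
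\end{lemma}

\begin{proof}
By (Q1), quotients in a closed pair exist and are computed in the topos. By (T1) they are effective and stable. A descent datum on $K(q)$ is the pullback of a unique arrow of the topos, by (T1), and that arrow is in $\ct N$ by (Q2).

For the converse, $S^*=S$ by stability, so representable presheaves are sheaves and $a$ is fully faithful. An $X$-groupoid $R$ is the kernel of its quotient $q$. Thus $aR$ is the kernel of the effective epimorphism $aq$, and $|aR|\cong a|R|$. This proves (Q1). Applied to kernels, it also shows that an arrow $q$ of $\ct D$ is a quotient arrow whenever $aq$ is an effective epimorphism. Now let $m$ be as in (Q2). Its pullback to $K(q)$ is a descent datum of $X$, so it comes from a display arrow $m'$. Then $m\cong am'$ by (T1).
\end{proof}

\section{Turning equality into a diagonal}\label{sec:plus}

We first make an elementary fibration set-like. The existence of a free way to do so is formal. The point of the section is that the fibres embed in the result.

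A \dfn{stable limit} is a finite limit cone in a fibre which is preserved by every reindexing functor. In a set-like fibration, arrows over $A$ from $f\colon B\to A$ to $m$ correspond to arrows $\top\to f^*m$. So a finite cone in a fibre is a stable limit exactly when it is a limit in the slice.

\start{Let $P$ be an elementary fibration and $\Lambda$ a set of stable limits in $P$} throughout the section. The set $\Lambda$ lists the limits that we wish to keep, and it may be empty. For set-like $X$, let $\EF_\Lambda(P,X)$ be the full subcategory of $\EF(P,X)$ on the 1-arrows which send $\Lambda$ to stable limits.

\begin{definition}\label{model}
A \dfn{model} of $P$ in a lex category $\ct D$ is a functor $H\colon\ct E\to\ct D$ which
\begin{itemize}
\item[(a)] preserves finite products;
\item[(b)] preserves, for all $f\colon B\to A$ and $\alpha$ in $P(A)$, the pullback
\[
\xymatrix@R=1.5em{(B,f^*\alpha)\ar[r]\ar[d]&(A,\alpha)\ar[d]\\ \top B\ar[r]&\top A}
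\]
\item[(c)] inverts each $r_A$;
\item[(d)] sends each cone of $\Lambda$ in $P(A)$ to a limit cone in $\ct D/H(\top A)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{models}
Models invert all reflexivity arrows. For set-like $X=(\ct D,\ct N)$, the category $\EF_\Lambda(P,X)$ is equivalent to the category of the models $H$ in $\ct D$ such that every $H(A,\alpha)\to H(\top A)$ is in $\ct N$.
\end{lemma}

\begin{proof}
For $f\colon B\to A$, the object $\beta\times f^*\gamma$ is the reindexing of $(B,\beta)\times(A,\gamma)$ along $\langle\id,f\rangle$. So (a) and (b) give
\begin{equation}\label{frob}
H(B,\beta\times f^*\gamma)\cong H(B,\beta)\times_{H(\top A)}H(A,\gamma).
\end{equation}
Let $e=B\times\Delta_A$. By \ref{proj}, the cocartesian arrow over $e$ out of $\top(B\times A)$ is $r=\top B\times r_A$, and $H$ inverts it by (a) and (c). Write $(C,\delta)$ for its codomain. Since $e$ has a retraction, any $\alpha$ in $P(B\times A)$ is of the form $e^*\gamma$. By \ref{proj}, the cocartesian arrow over $e$ out of $\alpha$ is the pullback of $r$ along $(C,\delta\times\gamma)\to(C,\delta)$. By (\ref{frob}), $H$ preserves that pullback. This proves the first claim.

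A pair $(F,b)$ into $\cod_{\ct D}$ amounts to $F$, the functor $H=\mathrm{dom}\circ b$, and a transformation $H\to Fp$. As $p\dashv\top$, the last is the same as a transformation $H\top\to F$. It is invertible exactly when $b$ preserves the terminal objects of the fibres. So the pairs with that property form a category equivalent to $\Fun(\ct E,\ct D)$, and $b(A,\alpha)$ is the arrow $H(A,\alpha)\to H(\top A)$.

Under this equivalence, (b) says that $b$ preserves cartesian arrows. Given (b), condition (a) says that $F$ and the functors on the fibres preserve finite products, by (\ref{frob}) and the description of products in $\ct E$. Finally, (c) says that $b(r_A)$ is cocartesian, and (d) is the condition on $\Lambda$.
\end{proof}

For any functor $H\colon\ct E\to\Spc$ put
\[
LH(Y)=\colim_{I\in\Fin\op}H(Y_I),
\]
and let $\eta_H\colon H\to LH$ be induced by $w$. The category $\Fin\op$ has an initial object, so $\eta_H$ is invertible if $H$ inverts the reflexivity arrows. The next lemma provides the term models of $P$.

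\begin{lemma}\label{term}
Let $Z$ be an object of $\ct E$, let $h=\Map_{\ct E}(Z,-)$ and $T=Lh$. Then
\begin{enumerate}
\item each $\eta_h\colon h(Y)\to T(Y)$ is surjective on connected components;
\item each $h(A,\alpha)\to h(\top A)\times_{T(\top A)}T(A,\alpha)$ is invertible;
\item $T$ is a model.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every object of $\Fin\op$ has an arrow to the singleton.

(ii) By \ref{path}(ii), the transformation $h((A,\alpha)_I)\to h((\top A)_I)$ is cartesian. Apply (T1) in $\Spc$ and evaluate at the singleton.

(iii) The category $\Fin\op$ is non-empty and has binary coproducts, so it is sifted. Colimits over it therefore commute with finite products, and (a) follows from \ref{path}(i).

By (i), conditions (b) and (d) can be tested after pullback along $h(\top B)\to T(\top B)$ and $h(\top A)\to T(\top A)$ respectively. By (ii) they then become the same conditions for $h$. Now $h$ satisfies (b) because it preserves limits. It satisfies (d) because, for $Z=(C,\zeta)$, the fibre of $h(A,\alpha)\to h(\top A)$ over $g\colon C\to A$ is $\Map_{P(C)}(\zeta,g^*\alpha)$, and the limits in $\Lambda$ are stable.

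For (c), let $K$ be in $\Fin$. The functor $K\times-$ is left adjoint to $(-)^K$ on $\Fin$. So on $\Fin\op$ it is a right adjoint, hence cofinal. By \ref{path}(iii), $T(w_K)$ is the first arrow in
\[
\colim_Ih(Y_I)\longrightarrow\colim_Ih(Y_{K\times I})\longrightarrow\colim_Ih(Y_I),
\]
where the second is the comparison along $K\times-$. The composite is the identity, and the second arrow is invertible by cofinality. So $T(w_K)$ is invertible.
\end{proof}

The conditions in \ref{model} ask that a certain set of finite cones in $\ct E$ be sent to limit cones. By the dual of \cite[5.3.6.2]{HTT}, there is therefore a universal model $U\colon\ct E\to\ct C^+$. That is, $\ct C^+$ is a small lex category, generated under finite limits by the image of $U$, and for every lex $\ct D$, small or not, composition with $U$ is an equivalence from the lex functors $\ct C^+\to\ct D$ to the models in $\ct D$.

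Let $\ct M^+$ be the least display class which contains the arrows $U(A,\alpha)\to U(\top A)$, and put $P^+=(\ct C^+,\ct M^+)$. By \ref{models}, $U$ determines a 1-arrow $P\to P^+$.

\begin{theorem}\label{plus}
For every elementary fibration $P$ and every $\Lambda$,
\begin{enumerate}
\item composition with $P\to P^+$ is an equivalence $\EqF(P^+,X)\to\EF_\Lambda(P,X)$ for every set-like $X$;
\item each functor $P(A)\to P^+(U\top A)$ is fully faithful;
\item every arrow $UZ\to UY$ is homotopic to $Uv$ for some $v\colon Z\to Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inverse image of a display class under a lex functor is a display class. So (i) follows from \ref{models} and the universal property of $U$.

Fix $Z$ and let $h$, $T$ be as in \ref{term}. Consider the model $H=\Map(UZ,U-)$ and the transformation $u\colon h\to H$ given by the action of $U$. We claim that $u$ is a retract of $\eta_h$ among the functors under $h$.

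Since $T$ is a model, $T\cong T'U$ for a lex functor $T'\colon\ct C^+\to\Spc$. By the Yoneda lemma, the point $\eta_h(\id_Z)$ of $T'(UZ)$ gives $s\colon H\to T$ with $su\simeq\eta_h$. By \ref{models}, $\eta_H$ is invertible, so $t=\eta_H^{-1}\circ Lu\colon T\to H$ satisfies $t\eta_h\simeq u$. By the universal property of $U$, the composite $ts$ is the restriction of an endomorphism of $\Map(UZ,-)$. That endomorphism fixes $\id_{UZ}=u(\id_Z)$, so it is invertible. This proves the claim.

Properties (i) and (ii) in \ref{term} pass to retracts, so they hold for $u\colon h\to H$. The first is statement (iii). For $Z=(A,\beta)$, take the fibres of the second over the canonical point $Z\to\top A$. By (\ref{hom}) this gives
\[
\Map_{P(A)}(\beta,\alpha)\simeq\Map_{\ct C^+/U\top A}(U(A,\beta),U(A,\alpha)),
\]
which is (ii).
\end{proof}

\begin{remark}
For $f,g\colon B\to A$, conditions (b), (c) and \ref{plus}(ii) identify the space of homotopies from $U\top f$ to $U\top g$ with $\Map_{P(B)}(\top,\langle f,g\rangle^*\delta_A)$. For ordinary fibrations its points are the 2-cells of \cite{Hel}. Composing with the Yoneda embedding, one also gets a completeness theorem for Lawvere's equality. Every elementary fibration has a model in a topos which is fully faithful on the fibres and interprets each $\delta_A$ as a diagonal.
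\end{remark}

\section{Completing with quotients of groupoids}

We now add the quotients, and at the same time force some given arrows to become quotient arrows.

\start{Let $P=(\ct C,\ct M)$ be set-like and $S$ any set of arrows of $\ct C$} until further notice. For $X$ in $\QF$, let $\EqF_S(P,X)$ be the full subcategory of $\EqF(P,X)$ on the functors which send $S$ to quotient arrows.

\begin{definition}
The \dfn{quotient completion} $\Q P_S$ of $P$ at $S$ is the least closed pair in $\Sh(\ct C,S)$ which contains the images under $a$ of $\ct C$ and $\ct M$. We write $J\colon P\to\Q P_S$ for the 1-arrow given by $a$, and $\Q P$ for $\Q P_\emptyset$.
\end{definition}

Each closure condition has countably many premises, so $\Q P_S$ can be built in $\omega_1$ steps, each adding a set of isomorphism classes. Hence it is essentially small. By \ref{closed} it is in $\QF$, and $J$ is in $\EqF_S(P,\Q P_S)$.

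\begin{theorem}\label{main}
For every set-like fibration $P$, every set $S$ of arrows of its base and every $X$ in $\QF$, the functor
\[
-\circ J\colon\QF(\Q P_S,X)\longrightarrow\EqF_S(P,X)
\]
is an equivalence of categories.
\end{theorem}

\begin{proof}
By \ref{closed} we may regard $X$ as a closed pair in a topos $\ct Y$. Let $F$ be in $\EqF_S(P,X)$. By (T2) it extends to a lex, colimit preserving $F_!\colon\Sh(\ct C,S)\to\ct Y$. The inverse image of $X$ under $F_!$ is a closed pair which contains the image of $P$, so it contains $\Q P_S$. Thus $F_!$ restricts to $\Q F\colon\Q P_S\to X$, with $\Q FJ\cong F$. This functor preserves quotient arrows, since on both sides they are the effective epimorphisms.

Every sheaf $Y$ is the colimit of the canonical diagram of all $JA\to Y$. For $Y$ in the base of $\Q P_S$, it follows that $\Q F(Y)$ is the colimit of the corresponding $FA$, in $\ct Y$ and hence in the base of $X$. So $\Q F$ is a pointwise left Kan extension of $F$ along $J$, and $\Map(\Q F,G)\simeq\Map(F,GJ)$ for every functor $G$. Therefore $-\circ J$ has a left adjoint with invertible unit. It remains to show that $-\circ J$ reflects isomorphisms.

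Let $\theta\colon G\to G'$ in $\QF(\Q P_S,X)$ have $\theta J$ invertible. Let $\ct Q'$ consist of the objects $Y$ such that $\theta_Y$ is invertible, and $\ct N'$ of the display arrows of $\Q P_S$ between them. Since $G$ and $G'$ are lex, $\ct Q'$ is closed under finite limits and $\ct N'$ is a display class. Since they preserve quotients, (Q1) holds.

For (Q2), let $q\colon A\to B$ be an effective epimorphism in $\ct Q'$, and let $m\colon Y\to B$ have its pullback $Y'\to A$ in $\ct N'$. Then $m$ is a display arrow of $\Q P_S$. The effective epimorphism $Y'\to Y$ has the kernel $Y'\times_AK(q)_n$, which lies in $\ct Q'$. So $Y$ is in $\ct Q'$ by (Q1), and $m$ is in $\ct N'$.

Thus $(\ct Q',\ct N')$ is a closed pair which contains the image of $P$. It must be all of $\Q P_S$, so $\theta$ is invertible.
\end{proof}

\begin{cor}\label{refl}
If $P$ is in $\QF$ and $S$ is the set of its quotient arrows, then $J$ is an equivalence. So $\QF$ is reflective among the set-like fibrations equipped with a set of arrows, where the 1-arrows are required to preserve that set.
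\end{cor}

\begin{proof}
The image of $P$ is already a closed pair by \ref{closed}. The rest is \ref{main}.
\end{proof}

\begin{prop}\label{cons}
In the situation above,
\begin{enumerate}
\item $J$ is fully faithful on the base if and only if every arrow in $S^*$ is a quotient arrow;
\item $J$ is fully faithful on all fibres if and only if every arrow in $S^*$ is of descent.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Both sides say that the representable presheaves are sheaves.

(ii) For $q\colon A\to B$, the space of arrows between the descent data induced by $m$ and $m'$ in $P(B)$ is the limit of the spaces of arrows between their pullbacks in the fibres $P(K(q)_n)$. If $J$ is fully faithful on the fibres, it preserves that space. Since $Jq$ is of descent for $q$ in $S^*$, so is $q$.

For the converse, fix $B$ and let $S_B$ consist of the arrows of $\ct C/B$ whose underlying arrow is in $S^*$. Let $\rho$ be the restriction functor from presheaves on $\ct C$ to presheaves on $\ct C/B$. By (T2) it preserves sheaves. It preserves colimits, and it sends the sieve generated by $q$ in $S^*$ to the sieve generated by $q\times B$ in $S_B$. By (T2), sheafification is the localization at those sieves. Hence $\rho$ commutes with sheafification.

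Now let $m\colon B\to A$ and $m'\colon C\to A$ be display arrows. Consider the presheaf $G(B')=\Map_{\ct C/A}(B',C)$ on $\ct C/B$. It is the fibre of $\rho\Map(-,C)\to\rho\Map(-,A)$ over the global element $m$. Since $G(B')$ is the space of arrows in $P(B')$ from $\top$ to the pullback of $m'$, and the arrows in $S^*$ are of descent, $G$ is a sheaf. Sheafification is lex, so $G$ is also the fibre of $\rho JC\to\rho JA$. Evaluating at $B$ gives $\Map_{/A}(B,C)\simeq\Map_{/JA}(JB,JC)$.
\end{proof}

We can now combine the two constructions.

\start{Let $P$ be any elementary fibration}, $\Lambda$ a set of stable limits, and $S$ a set of arrows of the total category $\ct E$. Write $\widehat P_S$ for the quotient completion of $P^+$ at $U(S)$, and $\widehat P$ for $\widehat P_\emptyset$.

\begin{theorem}\label{general}
For every $X$ in $\QF$, composition with $P\to\widehat P_S$ is an equivalence from $\QF(\widehat P_S,X)$ to the category of those 1-arrows in $\EF_\Lambda(P,X)$ whose models send $S$ to quotient arrows. In particular, for empty $\Lambda$,
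\[
\QF(\widehat P,X)\simeq\EF(P,X).
\]
For every $\Lambda$, the 1-arrow $P\to\widehat P$ is fully faithful on each fibre.
\end{theorem}

\begin{proof}
The equivalence is the composite of those in \ref{main} and \ref{plus}(i). Full faithfulness follows from \ref{plus}(ii) and \ref{cons}(ii), since $\emptyset^*$ is empty.
\end{proof}

\section{Applications to the fibres}

We ask next when the completion adds no predicates over the old objects. If $R'\to R$ is a descent datum on a $P$-groupoid, then $R'$ is a groupoid, since the transformation is cartesian. It is the groupoid of the action of $R$ on $R'_0$.

\begin{definition}
A set-like fibration $P$ \dfn{has action groupoids} if $R'$ is a $P$-groupoid for every descent datum $R'\to R$ on a $P$-groupoid $R$.
\end{definition}

\begin{lemma}\label{action}
A set-like fibration $P$ has action groupoids in each of these cases:
\begin{enumerate}
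\item $P$ is in $\QF$;
\item the fibres of $P$ are closed under finite limits in the slices, as they are when $P$ is a doctrine.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The datum is the pullback of some $Y\to|R|$, and then $R'$ is the kernel of $R'_0\to Y$.

(ii) Write $m\colon A'\to A$ for $R'_0\to R_0$, and $s,t\colon R'_1\to A'$ for source and target. Consider the following objects over $A'\times A'$:
\[
E_1=A'\times_AR_1\times_AA'\cong R'_1\times_AA',\qquad E_2=A'\times(A'\times_AA'),
\]
the second by means of $(x,z,y)\mapsto(x,y)$. They are pullbacks of $R_1\to A\times A$ and of $m$, so they are in $P(A'\times A')$. There is an arrow $E_1\to E_2$ given by $(g,y)\mapsto(sg,tg,y)$. There is also a section $A'\times A'\to E_2$, given by $(x,y)\mapsto(x,y,y)$, which is the pullback of $A'\to A'\times_AA'$. The pullback of these two arrows is $R'_1$, lying over $A'\times A'$ by $\langle s,t\rangle$. So $\langle s,t\rangle$ is a display arrow.
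\end{proof}

\begin{theorem}\label{same}
For a set-like fibration $P$ and a set $S$ of arrows of its base, the following are equivalent:
\begin{enumerate}
\item $J\colon P\to\Q P_S$ is fully faithful on the base and an equivalence on each fibre;
\item for some $X$ in $\QF$, some $F$ in $\EqF_S(P,X)$ has those two properties;
\item $P$ has action groupoids, and every arrow in $S^*$ is a quotient arrow of effective descent.
\end{enumerate}
When they hold, the objects of the base of $\Q P_S$ are the colimits $|JR|$ of the $P$-groupoids $R$, and the fibre over $|JR|$ is equivalent to $\Des(R)$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). A functor $F$ as in (ii) reflects display arrows and colimits, and it induces equivalences $\Des(R)\simeq\Des(FR)$. So (iii) follows from \ref{action}(i) and from the fact that $F$ sends $S^*$ to quotient arrows of effective descent.

Assume (iii). By \ref{cons}, $J$ is fully faithful. Call an arrow of sheaves $m\colon Y'\to Y$ \dfn{representable} if its pullback along each $JA\to Y$ is the image of a display arrow into $A$. Representable arrows are closed under pullback and under products in slices. Those into $JA$ form a copy of $P(A)$.

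First we show that representability is local: if $q\colon Z\to Y$ is an effective epimorphism and $q^*m$ is representable, so is $m$. Given $JA\to Y$, by (T2) there are arrows $A_k\to\dots\to A_0=A$ in $S^*$ such that $JA_k\to Y$ lifts to $Z$. So the pullback of $m$ to $JA_k$ comes from $P(A_k)$. Suppose that its pullback to $JA_i$ comes from $P(A_i)$, with $i>0$. Then $m$ induces a descent datum of $P$ on the kernel of $A_i\to A_{i-1}$. That datum comes from $P(A_{i-1})$, hence so does the pullback of $m$ to $JA_{i-1}$, by (T1). Locality follows by descending induction.

Let $\ct Q_0$ consist of the sheaves $Y$ which have a representable diagonal and receive an effective epimorphism from some $JA$. The kernel of such an arrow is $JR$ for a $P$-groupoid $R$, so $Y\cong|JR|$. Conversely, each $|JR|$ is in $\ct Q_0$ by locality, because its diagonal pulls back to $J(R_1\to R_0\times R_0)$.

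By locality and (T1), the representable arrows $Y'\to|JR|$ correspond to the descent data $R'\to R$, with $Y'\cong|JR'|$. Since $P$ has action groupoids, such a $Y'$ is in $\ct Q_0$. Let $\ct N_0$ be the class of representable arrows into objects of $\ct Q_0$.

We check that $(\ct Q_0,\ct N_0)$ is a closed pair. It is closed under finite products, since the diagonal of a product is the product, in the slice, of two pullbacks of diagonals. It is closed under pullbacks, since $Y_1\times_YY_2\to Y_1\times Y_2$ is representable. Condition (Q2) is locality. For (Q1), the colimit of a groupoid $G$ as in that condition is covered by $G_0$, hence by some $JA$, and its diagonal is representable by locality.

Any closed pair which contains the image of $P$ contains $\ct Q_0$ by (Q1) and $\ct N_0$ by (Q2). So $\Q P_S=(\ct Q_0,\ct N_0)$, which proves (i) and the last statement.
\end{proof}

An inf-semilattice is a poset with finite limits. The proof-relevant analogue of a primary doctrine is therefore covered by the next result, which assumes no comprehensions.

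\begin{theorem}\label{lexfib}
Let $P$ be an elementary fibration whose fibres have finite limits, preserved by reindexing, and let $\Lambda$ consist of all of them. Then $P\to\widehat P$ is an equivalence on each fibre.
\end{theorem}

\begin{proof}
Let $\ct M'$ be the class of arrows of $\ct C^+$ isomorphic to $Uv$ for a vertical arrow $v$. Take a vertical $(A,\alpha')\to(A,\alpha)$ and any $(B,\beta)\to(A,\alpha)$, over $f$ say. By (b) and (d) in \ref{model},
\[
U(B,\beta\times_{f^*\alpha}f^*\alpha')\cong U(B,\beta)\times_{U(A,\alpha)}U(A,\alpha').
\]
By \ref{plus}(iii), the pullback of an arrow in $\ct M'$ along any arrow out of $UZ$ is thus the image of a vertical arrow into $Z$.

The diagonal of $Y$ factors as $Y\to Y_{\{0,1\}}\to Y\times Y$, where $U$ inverts the first arrow and the second is vertical. So the diagonal of $UY$ is in $\ct M'$. It follows that the objects isomorphic to some $UY$ are closed under finite products and pullbacks, so they exhaust $\ct C^+$.

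By \ref{plus}(ii) and (d), the functor $P(A)/\alpha\to\ct C^+/U(A,\alpha)$ is fully faithful and lex. We have just seen that its essential image consists of the arrows in $\ct M'$. Hence $P'=(\ct C^+,\ct M')$ is set-like, its fibres are closed under finite limits, and its fibre over $U\top A$ is $P(A)$. By \ref{action} and \ref{same}, the fibre of $\Q{P'}$ over $JU\top A$ is $P(A)$ too. Finally $\ct M^+\subseteq\ct M'$, so $\widehat P$ is contained in $\Q{P'}$.
\end{proof}

The completion raises the dimension of the base at most one step above that of the fibres. Recall that an object is $(n-1)$-truncated exactly when the constant cone on $\partial\Delta^{n+1}$ with that value is a limit. We call these the \dfn{truncation cones}. Between fibrations whose fibres are $(n,1)$-categories, every 1-arrow preserves them.

\begin{prop}\label{dim}
Suppose that $n\geq0$ and that the fibres of $P$ are $(n,1)$-categories.
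\begin{enumerate}
\item If $P$ is set-like, then the fibres of $\Q P_S$ are $(n,1)$-categories and its base is an $(n+1,1)$-category.
\item If $P$ is elementary and $\Lambda$ contains the truncation cones, the same holds for $\widehat P_S$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The hypothesis says that the display arrows are $(n-1)$-truncated. They include the diagonals, so all objects of the base are $n$-truncated. Lex functors preserve these properties. In a topos, the $n$-truncated objects with the $(n-1)$-truncated arrows between them form a closed pair, by the last part of (T1). That pair contains $\Q P_S$.

(ii) By (d), the arrows $U(A,\alpha)\to U\top A$ are $(n-1)$-truncated. They include the diagonal of each $U\top A$. So every $UY$ is $n$-truncated, and therefore so is every object of $\ct C^+$. The $(n-1)$-truncated arrows then form a display class, which contains $\ct M^+$. Now apply (i).
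\end{proof}

\section{Examples from doctrines and from groupoids}

We first return to doctrines, and then show that the results of the previous section are sharp.

\subsection{The completions of a doctrine}

Let $P$ be in $\EqD$. By \ref{doct} and \ref{dim}, $\Q P_S$ is in $\QD$ for every $S$. So Theorem~\ref{main} restricts to a statement about ordinary doctrines.

\begin{exms}
(a) Take $S$ empty. By \ref{action} and \ref{same}, the objects of the base of $\Q P$ are the presheaves of sets $\ct C(-,A)/\rho$, for $\rho$ a $P$-equivalence relation on $A$, and the fibres are the posets of descent data. An arrow from $\ct C(-,A)/\rho$ to $\ct C(-,B)/\sigma$ is the class of an $f\colon A\to B$ with $\rho\leq(f\times f)^*\sigma$. Two such arrows $f$, $g$ are identified when $\rho\leq(f\times g)^*\sigma$. So $\Q P$ is the elementary quotient completion, and this case of \ref{main} is \cite[Theorem~5.8]{MR}.

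(b) Take for $S$ the arrows all of whose pullbacks are quotient arrows of effective descent. By \ref{same}, this is the largest $S$ for which $J$ is fully faithful and leaves the fibres unchanged. The completion $\Q P_S$ preserves all those quotients. It is idempotent, since by \ref{refl} it does nothing to a doctrine in $\QD$.

(c) For the subobject doctrine of a regular category, the set in (b) consists of the regular epimorphisms. By \ref{same}, the base of $\Q P_S$ consists of the quotients of equivalence relations of $\ct C$, taken in sheaves for the regular topology. This is the exact completion of $\ct C$ as a regular category \cite{Lac}. The comparison of that category with $\Q P$ was raised in \cite{MR}; they are the two ends of one family.

(d) For an arbitrary elementary doctrine and empty $S$, Theorem~\ref{general} gives the left biadjoint to $\QD\to\ED$ which results from \cite{MRe}. Here $\Lambda$ is immaterial, as a finite limit of subterminal objects is a product. The type-theoretic doctrines of \cite{MR} have weak comprehensions $C\to A$ of their predicates $\alpha$. Taking for $S$ the induced arrows $\top C\to(A,\alpha)$, one classifies the 1-arrows under which each weak comprehension covers the strict one. This is a left covering condition as in \cite{CV,Cio}.
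\end{exms}

\subsection{Groupoids and their actions}

\begin{exm}
Let $P$ be the codomain fibration of finite sets. A $P$-groupoid is a finite groupoid $R$, and $|JR|$ is the presheaf $B\mapsto|R|^B$, where $|R|$ is the classifying space. The assignment $Y\mapsto(B\mapsto Y^B)$ embeds $\Spc$ fully in the presheaves. So, by \ref{same}, the base of $\Q P$ is the $(2,1)$-category of finite groupoids, and the fibre over $R$ is the category of functors from $R$ to finite sets. The completion thus produces the fibration of \ref{exel}(c), with natural isomorphisms as homotopies.
\end{exm}

\begin{exm}
The bound on the base in \ref{dim} cannot be lowered. For $n\geq1$, let $P$ be the codomain fibration of the $(n-1)$-truncated spaces with finitely many components and finite homotopy groups. Let $G$ be the group $K(\mathbb Z/2,n-1)$ in $P(1)$. Suppose that $X$ is in $\QF$ and that $(F,b)\colon P\to X$ is fully faithful on $P(1)$. The nerve of $bG$ is an $X$-groupoid, so it has an effective quotient $1\to B$. The loop space of $\Map(1,B)$ at that point is $\Map(1,bG)\simeq G$. So the base of $X$ is not an $(n,1)$-category.
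\end{exm}

\begin{exm}\label{counter}
On the category of finite sets, take as display arrows the functions whose fibres are empty or have a power of $4$ as cardinality. This defines a set-like fibration $P$, with ordinary base and fibres. We show that \emph{no 1-arrow $(F,b)$ of elementary fibrations from $P$ to an $X$ in $\QF$ is an equivalence on the fibre over $1$}.

Let $G=\mathbb Z/4$ act on a four-element set $V$ with two orbits of size two. The nerves $G^\bullet$ and $V\times G^\bullet$ of the group and of the action lie in $P(1)$. Since $b$ preserves products, it sends them to an $X$-groupoid on $1$ and a descent datum on it. By \ref{action}(i), the arrow $bV\times bG\to bV\times bV$ of the action groupoid is a display arrow. Its pullback along a point $(v,v)$ is an object $W$ of $X(1)$.

Suppose that $b$ is an equivalence on $P(1)$. Then the global elements of $W$ form the stabilizer of $v$, which has two elements. But the number of global elements of an object of $P(1)$ is zero or a power of $4$, a contradiction.
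\end{exm}

\section{Conclusions and future work}

The universal property of the elementary quotient completion does not depend on proof irrelevance. By \ref{general} it holds for every elementary fibration, and the completion preserves the spaces of proofs between the original predicates. What proof irrelevance does provide is that the fibres have finite limits. By \ref{lexfib} that is enough to keep the fibres unchanged, and by \ref{counter} finite products are not.

Some questions are not settled here. Our bases have finite products, so we do not cover the weak products of \cite{Cio} or the non-cartesian relational doctrines of \cite{DP}. Our completions have comprehensions, and we have not proved a universal property among fibrations with quotients but without them. We have also not studied quantifiers, exponentials, or the coherence problem raised at the end of \cite{MR}. The description in \ref{same} seems the natural starting point for those.

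\end{document}
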